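\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\zs}{{\mathbb Z}}
\newcommand{\qs}{{\mathbb Q}}
\newcommand{\GA}{{\mathbb A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cTnm}{{\mathcal T}_n^{(m)}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{A short proof of the formula for $m$-Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $m$-Tamari lattice of size $n$ orders the north-east paths from $(0,0)$ to
$(mn,n)$ that stay weakly above the diagonal. Bousquet-M\'elou, Fusy and
Pr\'eville-Ratelle showed that it has
$$
\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1}
$$
intervals, and found the generating function of these intervals by size,
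contacts and initial rise. We give a short, self-contained proof of both
results. The functional equation for intervals is read directly from the
definition of the order. A change of variable turns the operator in this
equation into a shift, and the solution then follows from the recurrence for the
power sums of two quantities. No binomial sum has to be evaluated, and every
step can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $m\ge1$, and encode paths made of north and east unit steps by
words in the letters $N$ and $E$. Such a path is an \emph{$m$-ballot path} of
size $n$ if it joins $(0,0)$ to $(mn,n)$ and stays weakly above the segment
between these points. We call it \emph{prime} if it is non-empty and meets this
segment only at its endpoints.

\begin{Definition}\label{def:order}
A \emph{rotation} of a word replaces a factor $ES$ by $SE$, where $S$ is a prime
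$m$-ballot path. We write $P\le Q$ if some sequence of rotations, possibly
empty, leads from $P$ to $Q$.
\end{Definition}

Rotations move letters $N$ to the left, so this is a partial order. Its
restriction to $m$-ballot paths of size $n$ is the \emph{$m$-Tamari lattice}
$\cTnm$, and a pair $P\le Q$ is an \emph{interval}. (The lattice property will
play no role.) For $m=1$, intervals were counted by Chapoton~\cite{ch06}, and
then put in bijection with planar triangulations by Bernardi and
Bonichon~\cite{BeBo}. For general $m$, the study of diagonal coinvariants led
Bergeron to predict that the number of intervals in $\cTnm$ is
\begin{equation}\label{number}
f_n^{(m)}=\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1};
\end{equation}
see~\cite{BP}. This was proved by Bousquet-M\'elou, Fusy and
Pr\'eville-Ratelle~\cite{BFP}, who deduced it from a parametric expression for a
generating function in three variables. The purpose of this paper is to give a
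short proof of that expression (Theorem~\ref{thm:series}) and of~\eqref{number}
(Corollary~\ref{cor:number}).

\medskip
Let us review the existing proofs. In~\cite{BFP}, the lattice is embedded in an
ordinary Tamari lattice, the order is characterized by distance functions, and a
decomposition of pointed intervals gives a functional equation. Its solution is
guessed. The check goes through a second guessed identity, involving two double
sums of binomial coefficients, or alternatively through the kernel method and
Zeilberger's algorithm. Ch\^atel and Pons~\cite{CP} rederived the equation using
interval-posets. Bousquet-M\'elou, Chapuy and Pr\'eville-Ratelle~\cite{BCP}
solved a more general problem on labelled intervals. Bousquet-M\'elou and
Chapoton~\cite{BC} obtained~\eqref{number} from a different equation, which
records the final descent of the upper path.

The closest work is a recent extended abstract by Burcroff, Lee and
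Mou~\cite{BLM}. They describe a bijection between intervals and a family of plane
trees, called \emph{$m$-leafy}. These trees lead to a quadratic equation
containing $m$ auxiliary unknown series. The authors report that solving it by
the general method of~\cite{BJ} gives a derivation of~\eqref{number} simpler than
the original one; the abstract does not include this computation, nor the proof
of the bijection.

\medskip
Our proof rests on two lemmas. The first describes the paths lying below a given
one, straight from Definition~\ref{def:order}, and gives the functional equation
of~\cite{BFP} (Section~\ref{sec:eq}). It needs no embedding, no comparability
criterion and no auxiliary family of objects. The second is an identity on power
sums, whose divided difference yields the full trivariate solution
(Section~\ref{sec:sol}). No auxiliary series has to be determined, and the only
result that we quote is the Lagrange inversion formula.

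We take from~\cite{BFP} the statistics, the shape of the decomposition and the
parametrization~\eqref{param}. Our second lemma amounts to saying that this
parametrization solves the quadratic equation of~\cite{BLM}. What we add is the
direct proof of each lemma, and the change of variable that links the two
equations. This link is discussed in Section~\ref{sec:final}.

\section{A functional equation for intervals}\label{sec:eq}

In this section we extend the order to paths that start above the diagonal, and
obtain a functional equation by induction on their starting height.

\subsection{Paths with an arbitrary starting height}\label{sec:paths}

Let us agree that a step $N$ increases the \emph{height} by $m$, and that a step
$E$ decreases it by $1$. For $k\ge0$, let $\cB_k$ be the set of words that, when
started at height $k$, end at height $0$ and never reach a negative height. Thus
$\cB_0$ is the set of $m$-ballot paths, including the empty one, and each of its
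elements is a concatenation of primes. The \emph{size} of $P\in\cB_k$ is its
number of letters $N$. Its \emph{contacts} are its vertices of height $0$, and
$c(P)$ is their number. Its \emph{initial rise} is the largest $r$ such that
$N^r$ is a prefix of $P$.

If $S$ is prime, the factors $ES$ and $SE$ have the same endpoints, and neither
goes lower than its last vertex. Hence $\cB_k$ is stable under rotations and
their inverses. Moreover, the order is compatible with concatenation: $P\le Q$
and $P'\le Q'$ imply $PP'\le QQ'$.

\subsection{Recursive decomposition of intervals}

Let $F_k(x,y)\in\qs[x,y][[t]]$ be the generating function of pairs $P\le Q$ in
$\cB_k$, where $t$ marks the common size of $P$ and $Q$, $x$ the contacts of $P$,
and $y$ the initial rise of $Q$. The series $F(x,y):=F_0(x,y)$ counts
$m$-Tamari intervals. For a series $G(x)$, write
$$
\Delta G(x)=\frac{G(x)-G(1)}{x-1}.
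$$

\begin{Proposition}[{\cite[Prop.~8]{BFP}}]\label{prop:eq}
The generating function of $m$-Tamari intervals satisfies
\begin{equation}\label{eq:F}
F(x,y)=x+txy\,\big(F(x,1)\,\Delta\big)^{m}F(x,y),
\end{equation}
where the exponent denotes the $m$th iterate of the operator
$G\mapsto F(x,1)\,\Delta G$.
\end{Proposition}

Every $Q\in\cB_{k+1}$ factors uniquely as $Q_1EQ_2$ with $Q_1\in\cB_k$ and
$Q_2\in\cB_0$: the displayed step $E$ is the one that ends at the first contact.
The following lemma lists the paths below $Q$. It is a version for words of the
decompositions in~\cite{BFP,CP}.

\begin{Lemma}\label{lem:below}
Let $Q_1\in\cB_k$ and $Q_2\in\cB_0$. Then $P\le Q_1EQ_2$ if and only if
\begin{equation}\label{form}
P=AEBC,\qquad\text{with}\quad A\in\cB_k,\quad B,C\in\cB_0,\quad
AB\le Q_1,\quad C\le Q_2 .
\end{equation}
This factorization of $P$ is unique.
\end{Lemma}

\begin{proof}
If~\eqref{form} holds, we rotate $E$ past the prime factors of $B$ one at a time,
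and obtain $P\le ABEC\le Q_1EQ_2$.

Conversely, $Q_1EQ_2$ has the form~\eqref{form}, with $B$ empty. So it suffices
to show that this form is preserved when a factor $SE$ of $AEBC$, with $S$ prime,
is replaced by $ES$. The last vertex of $SE$ is strictly lower than all its other
vertices, so none of the others is a contact. Since $AE$ and $AEB$ end at
contacts, $SE$ lies within $AE$, within $B$ or within $C$. If it lies within $A$,
$B$ or $C$, the replacement only makes $AB$ or $C$ smaller, and~\eqref{form}
still holds. Otherwise $SE$ is a suffix of $AE$, so that $A=A'S$ with
$A'\in\cB_k$. The new word is $A'E(SB)C$, and it has the form~\eqref{form}
because $A'(SB)=AB$.

The factorization is unique because $AE$ ends at the first contact of $P$, and
$C$ has the same length as $Q_2$.
\end{proof}

\noindent{\bf Example.} Take $m=1$, $k=0$, $Q_1=NNEE$ and $Q_2$ empty. The paths
below $Q_1$ are $NNEE$ and $NENE$, which have two and three contacts. Inserting
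$E$ at one of these contacts gives the five paths below $NNEEE$.

\begin{proof}[Proof of Proposition~\ref{prop:eq}]
By Lemma~\ref{lem:below}, a pair $P\le Q$ in $\cB_{k+1}$ amounts to a pair
$P_1\le Q_1$ in $\cB_k$, a pair $C\le Q_2$ in $\cB_0$, and a contact of $P_1$ at
which to cut it as $AB$. The sizes add up, $Q$ has the same initial rise as
$Q_1$, and $c(P)=c(B)-1+c(C)$. If $c(P_1)=i$, then $c(B)$ takes each of the
values $1,\dots,i$ once as the cut varies. Since
$1+x+\dots+x^{i-1}=\Delta x^i$, we obtain
$$
F_{k+1}(x,y)=F(x,1)\,\Delta F_k(x,y).
$$
Next, the non-empty paths of $\cB_0$ are the words $NP$ with $P\in\cB_m$. A
factor $ES$ cannot contain their first letter, so $NP\le NQ$ if and only if
$P\le Q$. Adding this letter increases the size, the number of contacts and the
initial rise by $1$. The empty path has one contact, so $F=x+txyF_m$,
and~\eqref{eq:F} follows.
\end{proof}

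\section{Solution of the equation}\label{sec:sol}

Following~\cite{BFP}, we express $t$, $x$ and $y$ in terms of new variables $z$,
$u$ and $v$:
\begin{equation}\label{param}
t=z(1-z)^{m(m+2)},\qquad x=\frac{1+u}{(1+zu)^{m+1}},\qquad
y=\frac{1+v}{(1+zv)^{m+1}}.
\end{equation}
We also set
\begin{equation}\label{xi}
\xi=\frac{(1-z)^{m+2}\,u}{(1+u)(1+zu)},\qquad
\eta=\frac{(1-z)^{m+2}\,v}{(1+v)(1+zv)}.
\end{equation}
The substitution~\eqref{param} turns $F(x,y)$ into a series of $\qs[u,v][[z]]$.

\begin{Theorem}[{\cite[Thm.~10]{BFP}}]\label{thm:series}
For every $m\ge1$, the generating function of $m$-Tamari intervals is given by
\begin{equation}\label{F-short}
yF(x,y)=\frac{x-y}{\xi-\eta},
\end{equation}
that is,
$$
yF(x,y)=\frac{(1+u)(1+zu)(1+v)(1+zv)}{(u-v)(1-zuv)(1-z)^{m+2}}
\left(\frac{1+u}{(1+zu)^{m+1}}-\frac{1+v}{(1+zv)^{m+1}}\right).
$$
Consequently, exchanging $x$ and $y$ leaves $yF(x,y)$ unchanged.
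\end{Theorem}

The two expressions agree because $u(1+v)(1+zv)-v(1+u)(1+zu)=(u-v)(1-zuv)$.

\begin{Corollary}\label{cor:number}
For all $m,n\ge1$, the number of intervals in $\cTnm$ is given by~\eqref{number}.
\end{Corollary}

The proof of the theorem uses a single identity between $t$, $x$ and $\xi$.

\begin{Lemma}\label{lem:key}
There is a polynomial $R$, with coefficients in $\zs[z]$, such that
\begin{equation}\label{key}
\frac1x+\frac{tx}{\xi^m}+\xi=R(1/\xi).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\alpha=1+zu$, $\beta=1+1/u$ and $w=\alpha\beta$. Then
$$
\alpha+\beta=w+1-z,\qquad \xi=\frac{(1-z)^{m+2}}{w},
$$
and~\eqref{param} gives
$$
\frac1x=\alpha^{m+1}\Big(1-\frac1\beta\Big),\qquad
\frac{tx}{\xi^m}=zw^mx=\beta^{m+1}\Big(1-\frac1\alpha\Big).
$$
In terms of the power sums $s_j=\alpha^j+\beta^j$, the left-hand side
of~\eqref{key} is therefore
\begin{equation}\label{powersums}
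s_{m+1}-\frac{s_{m+2}-(1-z)^{m+2}}{w}.
\end{equation}
Now $s_0=2$, $s_1=w+1-z$ and $s_{j+1}=(w+1-z)s_j-ws_{j-1}$. By induction, for
$j\ge1$, the sum $s_j$ is a polynomial in $w$ over $\zs[z]$ with constant term
$(1-z)^j$. Hence~\eqref{powersums} is a polynomial in $w$, and thus in $1/\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
We work in the ring $\GA=\qs[[z,u,v]]$. The series $t/z$ is invertible in
$\qs[[z]]$, the series $(x-1)/u$ and $\xi/u$ are invertible in $\qs[[z,u]]$, and
likewise for $(y-1)/v$ and $\eta/v$. Hence
$$
\GA=\qs[[t,x-1,y-1]]=\qs[[z,\xi,\eta]].
$$
Moreover, setting $x=1$ is the same as setting $\xi=0$, and setting $y=1$ is the
same as setting $\eta=0$. Equation~\eqref{eq:F} expresses the coefficient of
$t^n$ in terms of the previous ones, so it has only one solution in $\GA$.

Since $x$ is the same series in $(z,\xi)$ as $y$ is in $(z,\eta)$, the quotient
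$$
D=\frac{x-y}{\xi-\eta}
$$
belongs to $\GA$. We have to show that $\tilde F=D/y$ satisfies~\eqref{eq:F}. We
have $\tilde F(x,1)=(x-1)/\xi$, so that, for all $G\in\GA$,
$$
\tilde F(x,1)\,\Delta G=\frac{G-G|_{\xi=0}}{\xi}.
$$
This operator simply shifts the coefficients of a series in $\xi$. Its $m$th
iterate maps $G$ to $[\xi^{\ge0}](G/\xi^m)$, where $[\xi^{\ge0}]$ deletes the
negative powers of $\xi$ from an element of $\qs[[z,\xi,\eta]][1/\xi,1/\eta]$. As
$t$ and $y$ do not depend on $\xi$, Equation~\eqref{eq:F} for $\tilde F$, divided
by $x$, reads
\begin{equation}\label{goal}
\frac{D}{xy}=1+[\xi^{\ge0}]\,\frac{tD}{\xi^m}.
\end{equation}

Now subtract from~\eqref{key} the same identity for $y$ and $\eta$, and divide by
$\xi-\eta$. This gives
$$
-\frac{D}{xy}+\frac{tD}{\xi^m}+1
=\frac{R(1/\xi)-R(1/\eta)}{\xi-\eta}-ty\,\frac{\xi^{-m}-\eta^{-m}}{\xi-\eta}.
$$
The right-hand side contains only negative powers of $\xi$, because for $j\ge0$,
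$$
\frac{\xi^{-j}-\eta^{-j}}{\xi-\eta}=-\sum_{i=1}^{j}\xi^{-i}\eta^{\,i-j-1}.
$$
Applying $[\xi^{\ge0}]$ thus gives~\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:number}]
By~\eqref{F-short}, $F(x,1)=(x-1)/\xi$. Setting $u=0$, we find $F(1,1)=H(z)$,
where
$$
H(z)=\frac{1-(m+1)z}{(1-z)^{m+2}},\qquad
H'(z)=\frac{1-(m+1)^2z}{(1-z)^{m+3}}.
$$
The Lagrange inversion formula~\cite[Sec.~5.4]{EC2} states that if $z=t\phi(z)$
with $\phi(0)\neq0$, then $n[t^n]H(z)=[z^{n-1}]H'(z)\phi(z)^n$ for $n\ge1$. Here
$\phi(z)=(1-z)^{-m(m+2)}$. Write $a=(m+2)(mn+1)$ and $M=a+n-2=(m+1)^2n+m$. Then
\begin{align*}
nf_n^{(m)}&=[z^{n-1}]\,\frac{1-(m+1)^2z}{(1-z)^{a+1}}
=\binom{M+1}{n-1}-(m+1)^2\binom{M}{n-2}\\
&=\frac{M+1-(m+1)^2(n-1)}{a}\binom{M}{n-1}.
\end{align*}
The last numerator equals $(m+1)(m+2)$, and~\eqref{number} follows.
\end{proof}

\section{Final comments}\label{sec:final}

\noindent{\bf The variable $\xi$ and the symmetry.}
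Like the proof in~\cite{BFP}, ours verifies the parametrization~\eqref{param}
rather than deriving it. However, the variable $\xi$ and the
form~\eqref{F-short} of the solution can be found without it. In order to make
$F(x,1)\,\Delta$ a shift, one \emph{defines} $\xi=(x-1)/F(x,1)$, and similarly
$\eta=(y-1)/F(y,1)$. The case $y=1$ of~\eqref{eq:F}, multiplied by $\xi/x$, then
becomes
$$
1-\frac1x=\xi+[\xi^{>0}]\,\frac{tx}{\xi^m}.
$$
This is~\eqref{key}, for a polynomial $R$ with coefficients in $\qs[[t]]$, and
the divided difference argument again gives~\eqref{F-short}. So the symmetry
between contacts and initial rise can be seen on the functional equation without
solving it. A bijective proof of this symmetry was given by Pons~\cite{Pons}.

\medskip
\noindent{\bf The quadratic equation.}
Write $x=\sum_{j\ge0}x_j\xi^j$, with $x_j\in\qs[[t]]$. Comparing the non-positive
powers of $\xi$ in~\eqref{key} shows that
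$R(1/\xi)=1+t\sum_{j=0}^m x_j\xi^{j-m}$. Hence~\eqref{key} can be written
$$
tx^2-\Big(\xi^m(1-\xi)+t\sum_{j=0}^m x_j\xi^j\Big)x+\xi^m=0,
$$
which is the equation found in~\cite[Sec.~3.2]{BLM} for forests of $m$-leafy
trees. The series counting these forests is thus the inverse of
$x\mapsto(x-1)/F(x,1)$. The two roots of the quadratic equation are exchanged by
the involution $u\mapsto1/(zu)$, which fixes $\xi$ and swaps $\alpha$ and
$\beta$. This is why power sums appear in Lemma~\ref{lem:key}. Symmetric
functions of conjugate values of $u$ are also a main tool in~\cite{BCP}, where
there are $m+1$ conjugates rather than two.

\medskip
\noindent{\bf Bijections.}
Our argument does not give the bijective proof of~\eqref{number} asked for
in~\cite{BFP}. See the introduction of~\cite{BF} for a recent account of this
question.

\begin{thebibliography}{99}

\bibitem{BP}
F.~Bergeron and L.-F. Pr\'eville-Ratelle.
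Higher trivariate diagonal harmonics via generalized Tamari posets.
\emph{J. Comb.}, 3(3):317--341, 2012.

\bibitem{BeBo}
O.~Bernardi and N.~Bonichon.
Intervals in Catalan lattices and realizers of triangulations.
\emph{J. Combin. Theory Ser. A}, 116(1):55--75, 2009.

\bibitem{BF}
P.~Biane and W.~Fang.
Decomposition of greedy Tamari intervals and bipartite planar maps.
arXiv:2607.01206, 2026.

\bibitem{BC}
M.~Bousquet-M\'elou and F.~Chapoton.
Intervals in the greedy Tamari posets.
\emph{Comb. Theory}, 4, 2024. arXiv:2303.18077.

\bibitem{BCP}
M.~Bousquet-M\'elou, G.~Chapuy, and L.-F. Pr\'eville-Ratelle.
The representation of the symmetric group on $m$-Tamari intervals.
\emph{Adv. Math.}, 247:309--342, 2013. arXiv:1202.5925.

\bibitem{BFP}
M.~Bousquet-M\'elou, \'E.~Fusy, and L.-F. Pr\'eville-Ratelle.
The number of intervals in the $m$-Tamari lattices.
\emph{Electron. J. Combin.}, 18(2):Paper 31, 2011. arXiv:1106.1498.

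\bibitem{BJ}
M.~Bousquet-M\'elou and A.~Jehanne.
Polynomial equations with one catalytic variable, algebraic series and map
enumeration.
\emph{J. Combin. Theory Ser. B}, 96(5):623--672, 2006.

\bibitem{BLM}
A.~Burcroff, K.~Lee, and L.~Mou.
Bijecting $m$-Tamari intervals, trees, and tight gradings.
arXiv:2611.10154, 2026.

\bibitem{ch06}
F.~Chapoton.
Sur le nombre d'intervalles dans les treillis de Tamari.
\emph{S\'em. Lothar. Combin.}, 55:Art.~B55f, 2006.

\bibitem{CP}
G.~Ch\^atel and V.~Pons.
Counting smaller elements in the Tamari and $m$-Tamari lattices.
\emph{J. Combin. Theory Ser. A}, 134:58--97, 2015. arXiv:1311.3922.

\bibitem{Pons}
V.~Pons.
The Rise-Contact involution on Tamari intervals.
\emph{Electron. J. Combin.}, 26(2):Paper 2.32, 2019.

\bibitem{EC2}
R.~P. Stanley.
\emph{Enumerative Combinatorics, Vol.~2}.
Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
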